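\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\Af{\mathbb{A}}
\def\OO{{\cal O}}\def\NN{{\cal N}}\def\Nb{\overline{\cal N}}
\def\KK{{\cal K}}\def\RR{{\cal R}}\def\FF{{\cal F}}\def\EE{{\cal E}}
\def\Der{\operatorname{Der}}\def\Supp{\operatorname{Supp}}
\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}
\def\Alt{\operatorname{Alt}}\def\pd{\operatorname{pd}}
\def\Proof{\noindent{\bf Proof}\quad}
\def\eop{\hspace*{\fill}$\Box$\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{example}[teo]{Example}
\begin{document}

\title{Freeness of bifurcation sets of multi-germs in the nice dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the nice dimensions $(n,p)$ in which all bifurcation sets of finitely determined multi-germs $(\CC^n,S)\to(\CC^p,0)$ are free divisors, leaving four pairs undecided. For $n\ge p$, freeness fails in every pair outside the range obtained by Damon. For $p=n+1$, it holds for all germs of corank $\le1$ and for all germs with $n\le4$, and can fail when $n\ge9$. For germs of corank $\le 1$ every pair is decided.
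\end{abstract}

\section{Introduction}

This paper concerns the {\bf bifurcation set} $B(f)$ of an unstable multi-germ $f:(\CC^n,S)\to(\CC^p,0)$ of finite ${\cal A}_e$-codimension, $n\ge 1$. It consists of the points $u$ in the base of a versal unfolding for which $f_u$ is unstable. A reduced hypersurface germ $B$ is a {\bf free divisor} if the module $\Der(\log B)$ of vector fields tangent to it is free. Whether $B(f)$ is a free divisor does not depend on the versal unfolding.

The discriminant of a stable map with $n\ge p$ is free (\cite{saito}, \cite{looijenga}), and so is the bifurcation set of a function (\cite{terao}, \cite{bruce}). Damon (\cite{legacy}) deduced from the first of these facts that $B(f)$ is free when $n\ge p$, provided the discriminant of a stable unfolding of $f$ generically has ``Morse-type singularities''. This hypothesis is automatic in part of Mather's nice dimensions (\cite{mather}), but not in all of them; compare \cite{extra}. Without it one obtains only what Damon calls a free* structure (\cite{legacy2}).

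\medskip\noindent{\bf Question I} Is $B(f)$ free throughout the nice dimensions with $n\ge p$? If not, in which of them is it always free?

\medskip When $p=n+1$ Damon's method applies to multi-germs of immersions, but the image of a cross-cap is already not free. Vector fields on such images are hard to control; for recent work in corank 1 with $n\le3$ see \cite{rimanyi}. To our knowledge the following has been open even for maps from surfaces to 3-space.

\medskip\noindent{\bf Question II} Is $B(f)$ free when $n<p$?

\medskip\noindent We prove the following.

\medskip\noindent{\bf Theorem \ref{images}} If $p=n+1$, and either $f$ has corank $\le1$ or $n\le4$, then $B(f)$ is a free divisor.

\medskip\noindent{\bf Theorem \ref{range}} Let $(n,p)$ be nice dimensions other than $(5,6)$, $(6,7)$, $(7,8)$, $(8,9)$. Then $B(f)$ is a free divisor for every $f$ if and only if $(n,p)$ appears in the table
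\begin{equation}\label{table}
\begin{array}{c|ccccc}
n-p&-1&0&1&2&\ge3\\ \hline
p&\le5&\le4&\le3&\le4&\le5
\end{array}
\end{equation}

\noindent{\bf Theorem \ref{corank1}} In nice dimensions $(n,p)$, $B(f)$ is a free divisor for every $f$ of corank $\le1$ if and only if $n\ge p-1$ and $(n,p)$ is neither $(8,7)$ nor $(n,6)$ with $n\ge9$.

\medskip The positive assertions with $n\ge p$ are Damon's. Question I is answered completely. For Question II, germs of corank $\ge2$ in the four excluded pairs remain undecided.

In Section \ref{jets} we reduce freeness to the Cohen--Macaulay property of a module on a space of 1-jets, and in Section \ref{morse} we recall Damon's condition. Section \ref{obstructions} shows how the failure of this condition obstructs freeness. The positive results for $p=n+1$ come from bounds on the projective dimension of the logarithmic forms along the image of a stable map. These are proved for corank 1 in Section \ref{forms} and for higher corank in Section \ref{higher}.

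Two of our three obstructions rest on a standard observation, which we record first.

\begin{lema}\label{hartogs}
Let $M\subset M'$ be finite modules over a noetherian local ring, with $M$ Cohen--Macaulay of dimension $d$. If $\dim M'/M\le d-2$ and $M'$ has no non-zero submodule of dimension $<d$, then $M=M'$.
\end{lema}
\Proof By Ischebeck's lemma $\Ext^1(M'/M,M)=0$, so $M'/M$ embeds in $M'$.\eop

\section{Jets of sections}\label{jets}

Let $F$ be a stable multi-germ with target $(Y,0)=(\CC^P,0)$ and source of dimension $P+n-p$. We disregard submersive branches. Let $\Theta\subset\theta_Y$ be the module of vector fields which lift over $F$, so that $\theta_Y/\Theta\simeq\theta(F)/tF(\theta)$. If $n\ge p-1$ then $\Theta=\Der(\log V)$, where $V$ is the discriminant or image of $F$, and if $n\ge p$ then $\Theta$ is free. For these facts see \cite{book}.

We call the integral manifolds of $\Theta$ its {\bf leaves}. Along a leaf, $F$ is a trivial unfolding of its restriction to a transversal slice. The codimension of the leaf through $y$ is the dimension of the fibre of $\theta_Y/\Theta$ at $y$. For $n\ge p$ this is the total Tjurina number of $F^{-1}(y)$, and for $p=n+1$ it is at least the length of $F^{-1}(y)$. We always assume

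\medskip\noindent$(\ast)$ outside a closed analytic union of leaves, of codimension $\ge p+1$, there are only finitely many leaves.

\medskip\noindent This holds in the nice dimensions (\cite{mather}), and for corank $\le 1$ when $p=n+1$.

On the space $J=Y\times\Hom(\CC^p,\CC^P)$ of 1-jets $(y,A)$ define
$$\NN=\OO_J^P\big/\big(\OO_J\Theta+\langle\mbox{columns of }A\rangle\big).$$
Its support consists of the jets not transverse to the leaf through $y$.

Let $Y'\subset Y$ be an irreducible closed union of leaves, of codimension between $1$ and $p+1$. Write $\Sigma(Y')$ for the closure of the set of jets at smooth points of $Y'$ which are not transverse to $Y'$. It has codimension $p+1$. At a general point of it there is, up to scale, just one covector $\xi\neq0$ vanishing on $T_yY'+\operatorname{im}A$. By $(\ast)$, $\Supp\NN$ has codimension $\ge p+1$, and its components of codimension $p+1$ are of the form $\Sigma(Y')$. Let $\Nb$ be the quotient of $\NN$ by the sections killed by these covectors on all such components.

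Call $(0,A)$ {\bf admissible} if $A$ is transverse to $F$. Every $f$ of finite codimension is a pull-back $\gamma^\ast F$, for some $F$ and some $\gamma:(\CC^p,0)\to(Y,0)$ with admissible 1-jet. By \cite{damonKV}, $N{\cal A}_ef=(j^1\gamma)^\ast\NN$, and the same holds with parameters.

\begin{prop}\label{criterion}
\begin{enumerate}
\item Every admissible jet is the 1-jet of some $\gamma$ for which $f=\gamma^\ast F$ has finite codimension.
\item Suppose $f=\gamma^\ast F$ is unstable of finite codimension. If $\Supp\NN$ has pure codimension $p+1$ at $j^1\gamma(0)$, then $B(f)$ is a hypersurface, and it is free if and only if $\Nb$ is Cohen--Macaulay at $j^1\gamma(0)$. If $\Supp\NN$ has codimension $>p+1$ there, $B(f)$ is not a hypersurface.
\end{enumerate}
\end{prop}
\Proof (1) Take $\gamma(w)=Aw+q(w)$, where $q$ has terms of degrees 2 and 3. For $w\ne0$, $j^1\gamma(w)$ depends submersively on $q$. As $\Supp\NN$ has codimension $>p$, for almost all $q$ it contains no $j^1\gamma(w)$ with $w\neq0$.

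(2) Choose a deformation $\Gamma(w,u)$ of $\gamma$, $u\in\CC^d$, which induces a versal unfolding of $f$ and includes all affine perturbations of $\gamma$. Then $j(w,u)=j^1\Gamma_u(w)$ is a submersion to $J$. The support of $j^\ast\NN$ is the instability locus. The projection $\pi(w,u)=u$ is finite on it and maps it onto $B(f)$. This gives the assertions about dimension.

By versality and the preparation theorem, $\eta\mapsto\partial_\eta\Gamma$ maps $\theta_d$ onto $j^\ast\NN$. Let $Z=j^{-1}\Sigma(Y')$. At a general point of $Z$, the differential of the restriction of $\pi$ to the manifold $\Gamma^{-1}(Y')$ has as image the hyperplane $\{\eta:\xi(\partial_\eta\Gamma)=0\}$. Since $Z\subset\Gamma^{-1}(Y')$ and $\pi(Z)$ is a hypersurface, this hyperplane is the tangent space to $\pi(Z)$. Hence
$$\theta_d/\Der(\log B(f))\simeq\pi_\ast j^\ast\Nb .$$
The right hand side has dimension $d-1$, so by the Auslander--Buchsbaum formula it is Cohen--Macaulay exactly when $\Der(\log B(f))$ is free.\eop

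When $n\ge p$, $\NN$ is presented by a $P\times(P+p)$ matrix which degenerates in the generic codimension. By \cite[A2.10]{eisenbud}, $\NN$ is then Cohen--Macaulay of codimension $p+1$ (cf.\ \cite{legacy}, \cite{mondforms}), and for $p\ge2$
\begin{equation}\label{dual}
\Ext^{p+1}(\NN,\OO_J)\simeq S^{p-1}\NN .
\end{equation}

\section{Morse leaves}\label{morse}

Define a subscheme $\Lambda\subset Y\times\PP^{P-1}$ of pairs $(y,[\xi])$ by the equations $\xi(\eta(y))=0$, $\eta\in\Theta$. As a set, it is the union of the projectivised conormal bundles of the leaves. The projective spectrum of the symmetric algebra of $\NN$ is the vector bundle over $\Lambda$
$$\Lambda_p=\{(y,[\xi],A):\xi\circ A=0\}.$$
The projection $\rho:\Lambda_p\to J$ is a closed embedding over the open set where $\NN$ is cyclic, and there $\NN=\rho_\ast\OO(1)$.

Suppose that $\{0\}$ is a leaf. Then $\Lambda$ is generically reduced along $\{0\}\times\PP^{P-1}$ if and only if $d\lambda(\Theta)$ is the maximal ideal $\mathfrak m$ for some linear form $\lambda$. We call a leaf {\bf Morse} if this holds on a transversal slice. This is Damon's condition. It says that $\NN$ has length 1 along the corresponding component $\Sigma(Y')$.

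\begin{lema}\label{list}
A leaf is Morse if each branch of $F$ over it is of one of the following types:
\begin{enumerate}
\item $n\ge p$, and the fibre is a simple hypersurface singularity;
\item $n=p$, and the fibre is defined by $(x^2,y^2)$ or $(xy,x^2+y^3)$;
\item $p=n+1$, and the corank is at most 1.
\end{enumerate}
\end{lema}
\Proof Folds and immersions are trivial. Each of the other minimal stable mono-germs has a weighted homogeneous hyperplane section $\lambda=0$ of ${\cal A}_e$-codimension 1. See \cite{legacy} or \cite{extra} for (1) and (2), and \cite[Lemma 4.1]{cmw} for (3). Codimension 1 means that $d\lambda(\Theta)+(\lambda)=\mathfrak m$, and the Euler field gives $\lambda\in d\lambda(\Theta)$.

For a minimal stable multi-germ, $Y$ is the product of the minimal targets of the branches, and $\Theta$ is generated by their liftable fields. So we may add the forms $\lambda$, as in the concatenations of \cite[\S3]{cmw}.\eop

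\begin{lema}\label{positive}
If $\NN$ is Cohen--Macaulay of codimension $p+1$ at $j^1\gamma(0)$, and outside a set of codimension $\ge p+2$ in $Y$ all branches of $F$ are as in \ref{list}, then $B(\gamma^\ast F)$ is free.
\end{lema}
\Proof $\NN$ has no embedded components and has length 1 along each component. So $\NN=\Nb$, and \ref{criterion} applies.\eop

\section{Obstructions to freeness}\label{obstructions}

The first obstruction comes from a leaf which is not Morse. In order to treat images as well as free discriminants, we allow it to be detected on a submanifold $M\subset Y$ to which $\Theta$ is tangent. Let $m=\dim M$, and suppose that $\Theta|_M$ is contained in a module $\Theta_M$ generated by $m$ vector fields on $M$. Define $\Lambda_M\subset\Lambda$ by the equations $y\in M$, $\xi(\Theta_M)=0$.

\begin{prop}\label{pencil}
Suppose that $F$ has finitely many leaves, that $m\ge3$, and that $\Theta_M$ vanishes at $0$. Suppose that $\Lambda_M$ is non-reduced along $Z=\{0\}\times\PP^{P-1}$ and generically reduced along its other components. If $p\ge P-1$, then $\Nb$ is not Cohen--Macaulay at any jet $(0,A)$ with $\operatorname{rank}A\le P-2$.
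\end{prop}
\Proof {\bf Step 1.} Since $\dim\Lambda=P-1$, the scheme $\Lambda_M$ is a complete intersection of $m$ sections of $\OO(1)$ in $M\times\PP^{P-1}$. Its dualising sheaf is $\OO(m-P)$. Let $\Lambda'$ be the scheme-theoretic union of $\Lambda_{\rm red}$ and $\Lambda_M$, and let $\KK$ be its nilradical. Then $\KK$ is a non-zero subsheaf of $\OO_{\Lambda_M}$, killed by some power $\mathfrak m^a$. Duality for the inclusion of $V(\mathfrak m^a)$ in $\Lambda_M$, and for its finite projection to $Z$, gives
$$\KK\subset{\cal H}om(\OO_{\Lambda_M}/\mathfrak m^a,\OO_{\Lambda_M})
\simeq{\cal H}om_Z(\OO_{\Lambda_M}/\mathfrak m^a,\OO_Z)(-m).$$
Now $\OO_{\Lambda_M}/\mathfrak m^a$ is a quotient of a trivial bundle on $Z$. So there is a non-zero $\OO_Z$-linear map $\KK\to\OO_Z(-m)$. For a general line $\ell\subset Z$, it follows that $\KK(1)$ maps onto a line bundle on $\ell$ of degree at most $1-m\le-2$.

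{\bf Step 2.} Choose $A$ whose image is the annihilator of $\ell$, and work near $(0,A)$. Here $\NN$ has two generators, so $\Lambda_p$ embeds in $J\times\PP^1$, and $\rho^{-1}(0,A)=\ell$. Thus $R^1\rho_\ast$ is right exact, and vanishes on quotients of $\OO(1)$. Pulling back to the vector bundle $\Lambda_p$ we get an exact sequence
$$0\to\KK_p(1)\to\OO_{\Lambda'_p}(1)\to\OO_{\rm red}(1)\to0 .$$
The middle term has $R^1\rho_\ast=0$. By Step 1, the first term, regarded as a coherent sheaf on the bundle over $Z$, has a quotient on $\ell$ with $H^1\ne0$. So $R^1\rho_\ast\KK_p(1)\ne0$. It follows that $\OO_J^P\to\rho_\ast\OO_{\rm red}(1)$ is not onto.

{\bf Step 3.} Every leaf has codimension $e\le P\le p+1$. So each component of $\Lambda_p$ maps birationally to some $\Sigma(Y')$. Hence $\rho_\ast\OO_{\rm red}(1)$ is pure of codimension $p+1$, and the image of $\OO_J^P$ in it is $\Nb$. The cokernel is supported where $\NN$ is not cyclic. Over a leaf of codimension $e$, this locus has codimension $e+2(p-e+2)\ge p+3$ in $J$. By \ref{hartogs}, $\Nb$ is not Cohen--Macaulay at $(0,A)$. This proves the claim for general $A$ of rank $P-2$, and the non-Cohen--Macaulay locus is closed.\eop

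Some of these jets are admissible as soon as every branch of $F$ has rank $\ge2$.

In our applications $M$ is the miniversal base of a homogeneous singularity $X_0$, and $\Theta_M$ is the module of fields which lift to the total space. The linear part of such a field is the endomorphism of $T_0M=T^1_{X_0}$ induced by a derivation of $\OO_{X_0}$. These derivations have degree $\ge0$. So they preserve the part $W$ of $T^1_{X_0}$ of highest degree, and act on it through the space $\Der_0$ of derivations of degree $0$. If
\begin{equation}\label{count}
\dim\Der_0<\dim W,
\end{equation}
then for no $\lambda$ can the linear parts of $d\lambda(\Theta_M)$ span $W^\ast$, and $\Lambda_M$ is non-reduced along $Z$.

\begin{example}\label{icis}{\em
Let $F$ be the miniversal deformation of one of the complete intersections
$$xy=x^3+y^3=0,\qquad x^2-z^2=y^2-z^2=0,$$
and take $M=Y$, $\Theta_M=\Theta$. In the first case $P=6$ and $\dim W=2$; in the second $P=5$ and $\dim W=3$. In both, $\Der_0$ is spanned by the Euler derivation. The Euler field on $Y$ vanishes only at $0$, so all other fibres have total Tjurina number $<P$. Their singularities are therefore in the list of \ref{list}, and \ref{pencil} applies.

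We obtain non-free bifurcation sets whenever $n=p\ge5$ or $n-1=p\ge4$. In these dimensions, every germ of finite codimension with this fibre and with no 1-parameter stable unfolding is an example.}
\end{example}

\begin{example}\label{fat}{\em
Let $X_0$ be defined by $(xy,x^3,y^3)$. Its minimal stable unfolding $F:\CC^{10}\to\CC^{11}$ is obtained by adding arbitrary combinations of $x,y,x^2,y^2$ to the last two components. It has finitely many leaves, as $(10,11)$ is a nice pair. Put $\alpha=x^2+a_1x+a_2$ and $\beta=y^2+b_1y+b_2$. The $2\times2$ minors of
$$\begin{pmatrix}x&s&\beta\\ t&y&\alpha\end{pmatrix}$$
define a flat family of fibres of $F$, of length 5, over a submanifold $M\subset Y$ with coordinates $s,t,a_i,b_i$. The set of points with fibre of length $\ge5$ has codimension $\ge5$. So $M$ is a component of it, and $\Theta$ is tangent to $M$. The family is miniversal, since $T_0M$ injects into $T^1_{X_0}$, which has dimension 6.

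Let $\Theta_M\supset\Theta|_M$ be the kernel of the Kodaira--Spencer map of this family. It is free, by the kind of argument used in \cite{straten}. Indeed, the Hilbert scheme of 5 points in the plane is smooth, so the relative $T^1$ is the cokernel of a generically invertible map of free $\OO_M$-modules of rank 10. Here $\dim\Der_0=2$ and $\dim W=4$, so (\ref{count}) holds.

Among the leaves whose conormal variety is a non-reduced component of $\Lambda_M$, choose one of least codimension. The fibre over it is not curvilinear. For otherwise, by openness of versality, the family over $M$ would be a stable equidimensional map of corank $\le 1$ there, and $\Lambda_M$ would be reduced by \ref{list}(1). The non-curvilinear fibres lie over the set
$$a_2=b_2=st=sa_1=tb_1=0,$$
which has codimension 4 in $M$.

Now $F$, $M$ and $\Theta_M$ are products along our leaf, and $\Theta_M$ is tangent to it. A transversal slice therefore satisfies the hypotheses of \ref{pencil}, with $m\ge4$ and $9\le P\le11$, and its branches have rank $\ge P-3$. We obtain non-free bifurcation sets whenever $p=n+1\ge10$.}
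\end{example}

The second obstruction comes from a modulus.

\begin{prop}\label{modulus}
Let $n\ge p\ge2$ and $P=p+2$. Suppose that $\Theta$ vanishes along a smooth curve $Y_0\ni0$, outside which there are finitely many leaves, all Morse. Then $\Nb$ is not Cohen--Macaulay at any jet $(0,A)$ for which the last column of $A$ is zero.
\end{prop}
\Proof The kernel $K$ of $\NN\to\Nb$ is supported on $\Sigma=Y_0\times\Hom(\CC^p,\CC^P)$. It is non-zero there, because at a general point of $\Sigma$ the module $\NN$ needs two generators and $\Nb$ only one. Suppose $\Nb$ is Cohen--Macaulay at the given jet. Then so are $K$ and $E=\Ext^{p+1}(K,\OO_J)$. Moreover $\Ext^{p+2}(\Nb,\OO_J)=0$, so by (\ref{dual}) $E$ is a quotient of $S^{p-1}\NN$. A retraction $Y\to Y_0$ makes $E$ a finite, hence free, $\OO_\Sigma$-module.

All these modules are graded by degree in the entries $v_1,\ldots,v_P$ of the last column, and $E$ is generated in degree 0. Thus $E=E_0\otimes\CC[v]$. Let $e_i$ be the standard generators of $\NN$. For any monomial $\mu$ of degree $p-2$ in the $e_i$, the relation $\sum v_ie_i\mu=0$ holds in $E$. It forces each $e_i\mu$ to vanish in $E_0$. These elements generate $E$, so $E=0$, a contradiction.\eop

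\begin{example}\label{elliptic}{\em
Let $F$ be the miniversal deformation of one of the following singularities, with general modulus.
\begin{center}
\begin{tabular}{l|c|c}
singularity&$P$&$(n,p)$\\ \hline
two quadrics in $\CC^4$&7&$(7,5)$\\
a ternary cubic, plus squares&8&$(n,6)$, $n\ge8$\\
a binary quartic&9&$(8,7)$
\end{tabular}
\end{center}
The modulus has weight 0 and the other parameters have positive weight. Over the axis $Y_0$ of the modulus the Tjurina number is $P$, so $\Theta$ vanishes there. Elsewhere the Euler field is non-zero, so the total Tjurina number is less than $P$, and only simple hypersurface singularities occur. Since $F$ has corank at most $2$, there are admissible jets with last column zero. By \ref{modulus} we obtain non-free bifurcation sets in the dimensions shown. In the last two rows the germs have corank 1.}
\end{example}

Finally, in codimension at least 2 immersions already suffice.

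\begin{prop}\label{immersions}
If $p\ge n+2$, there is a multi-germ of immersions, of finite codimension, whose bifurcation set is not a free divisor.
\end{prop}
\Proof Put $e=p-n$, and let $r$ be the least integer with $re>p$. Let $F$ parametrise the $r$ subspaces $y_i=0$ of $Y=(\CC^e)^r$. A jet is admissible when each of the $r$ blocks $A_i:\CC^p\to\CC^e$ is onto. If $re>p+1$, then near a general jet $(0,A)$ the support of $\NN$ is $\{y=0\}$, and the bifurcation set is not a hypersurface.

Suppose $re=p+1$. Then $\Sigma=\{y=0\}$ is a component of $\Supp\NN$. It meets the others where some $r-1$ blocks fail to be jointly surjective, which happens in codimension $e\ge2$ in $\Sigma$. Wherever $\Nb$ is Cohen--Macaulay, \ref{hartogs} shows that it is the direct sum of its images on $\Sigma$ and on the union of the other components. The first summand is the cokernel of the generic $(p+1)\times p$ matrix $A$. This has rank 1 on the manifold $\Sigma$, and is not free where $\operatorname{rank}A=p-1$. Since $e\le p-1$, there are admissible jets of this rank.\eop

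\section{Logarithmic forms}\label{forms}

In this section and the next, $p=n+1$. We write $\Omega^j(\log V)$ for Saito's module of logarithmic $j$-forms (\cite{saito}), which is reflexive. The inequalities $\pd\Omega^j(\log V)\le j$ are known as tameness. Their use as a substitute for freeness in an acyclicity argument is familiar from hyperplane arrangements (see \cite{cdfv}).

\begin{prop}\label{BR}
Let $V\subset\CC^p\times\CC^d$ be the image of the versal unfolding in the proof of \ref{criterion}. If $\pd\Omega^j(\log V)\le j$ for $j\le n$, then $\NN$ is Cohen--Macaulay of codimension $p+1$ at $j^1\gamma(0)$.
\end{prop}
\Proof Write $\Theta=\Der(\log V)$ and $G=\OO_{p+d}^d$. The pull-back $N$ of $\NN$ is the cokernel of $d\pi:\Theta\to G$. Form the Buchsbaum--Rim complex of this map and take double duals. The terms are $C_0=G$, $C_1=\Theta$ and
$$C_i=(\wedge^{d+i-1}\Theta)^{\ast\ast}\otimes(S^{i-2}G)^\ast,\qquad2\le i\le p+1.$$

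Off $\Supp N$ we have locally $\Theta=G\oplus\Theta'$. There the Buchsbaum--Rim complex is the direct sum of the identity maps of $G$ and $\Theta'$, and of the tensor products of $\wedge^t\Theta'$, $t\ge2$, with the strand of degree $t-1$ of the Koszul complex of $G$. So it is split exact, and remains so after dualising twice.

The reflexive modules $(\wedge^{p+d-j}\Theta)^{\ast\ast}$ and $\Omega^j(\log V)$ are isomorphic off $\operatorname{Sing}V$, and hence everywhere. Thus $\pd C_i\le p+1-i$ for $i\ge2$. Also $\pd\Theta\le1$, because $\theta_{p+d}/\Theta$ has projective dimension $\le1$ over the source of the unfolding. At any prime of height $\ge p+1$ we therefore have $\operatorname{depth}C_i\ge i$. Since $\Supp N$ has codimension $\ge p+1$, the acyclicity lemma (\cite{ps}) shows that $C_\bullet$ resolves $N$. Hence $\pd N\le p+1$.\eop

Let $F:X\to Y$ be stable of corank $\le1$, with $\dim Y=P$ and image $V$. Its multiple point spaces $D^k$ are smooth of dimension $P-k$, or empty (\cite{mararmond}, \cite{book}). We put $D^0=Y$ and $D^1=X$. We regard sheaves on $D^k$ as sheaves on $Y$, and write $\Alt$ for the part on which $S_k$ acts by its sign.

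\begin{teo}\label{filtration}
$\Omega^j(\log V)$ has a filtration with quotients $\Alt\Omega^{j-k}_{D^k}$, $0\le k\le j$. In particular $\pd\Omega^j(\log V)\le j$ for all $j$.
\end{teo}
\Proof Put $r=P-j$. Following Goryunov and Mond (\cite{gm}), form the complex
$${\cal G}:\quad\Omega^r_Y\to\Omega^r_X\to\Alt\Omega^r_{D^2}\to\cdots\to\Alt\Omega^r_{D^j},$$
whose differentials are alternating sums of pull-backs. The term in degree $k$ is Cohen--Macaulay of codimension $k$, and its dual $\Ext^k(\,\cdot\,,\Omega^P_Y)$ is $\Alt\Omega^{j-k}_{D^k}$. Hence $K=R{\cal H}om({\cal G},\Omega^P_Y)$ is a single sheaf, with a filtration of the required kind. Off $\operatorname{Sing}V$, $\cal G$ resolves $\Omega^r(\log V)(-V)$, so there $K=\Omega^j(\log V)$.

It remains to show that $K$ is reflexive. Equivalently, for $i>0$ the support of $\Ext^i(K,\Omega^P_Y)={\cal H}^i({\cal G})$ must have codimension $\ge i+2$. At normal crossings $\cal G$ is exact in positive degrees. Consider any other leaf, with branches of multiplicities $\mu_a$. Its codimension is $\sum\mu_a+\sum(\mu_a-1)$, and the second sum is positive. If ${\cal G}^i\ne0$ along it then $\sum\mu_a\ge i$. So the codimension is at least $i+2$, unless the branches are one cross-cap and $i-2$ immersions.

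In that case $D^{i+1}$ is empty. An alternating form on $D^i$ is a form on the component $C=\{(x,x',z_1,\ldots,z_{i-2})\}$ which is odd under exchange of the two points $x,x'$ of the cross-cap. Forgetting $x'$ embeds $C$ in a component $C'$ of $D^{i-1}$ with trivial stabiliser in $S_{i-1}$. On forms supported on the orbit of $C'$, the differential of $\cal G$ restricts to $C$ and antisymmetrises. It is thus onto, and ${\cal H}^i({\cal G})=0$.\eop

\section{Images of higher corank}\label{higher}

\begin{teo}\label{tame}
If $V$ is the image of any stable multi-germ $(\CC^{P-1},S)\to(\CC^P,0)$, then $\pd\Omega^j(\log V)\le j$ for $j\le4$.
\end{teo}

The proof occupies this section. We extend the quotients in \ref{filtration} across the points of corank $\ge2$. To do so we describe triple and quadruple points as residual to a double point, as in Kleiman's iteration (\cite{kleiman}). All the cohomology can then be computed on a projective space.

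Stable germs are equivalent to polynomial ones. After \'etale localisation we may assume that $F:X\to Y$ is a finite, everywhere stable map of smooth affine varieties, with $\Omega^1_Y$ trivial. We shrink $Y$ about $0$ when necessary. Embed $X$ in $\Af^c\times Y$, with $c\ge2$. Its ideal is generated by $c+1$ functions on a principal open neighbourhood. Embedding that neighbourhood as a hypersurface, with one more variable, we may assume that $X$ is defined globally by $f_0,\ldots,f_c$.

Let $\iota:U\to Y$ be the inclusion of the open set over which $F$ has corank $\le1$. Its complement has codimension $\ge7$. For $m\le4$, call a sheaf $\FF$ on $U$ {\bf $m$-extendable} if it has a coherent extension to $Y$ of projective dimension $\le m$. Such an extension has depth $\ge3$ along $Y\setminus U$. So it equals $\iota_\ast\FF$, and $R^1\iota_\ast\FF=0$. This gives the first two of the following rules.
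\begin{enumerate}
\item[(a)] Extensions and direct summands of $m$-extendable sheaves are $m$-extendable.
\item[(b)] The quotient of an $m$-extendable sheaf by an $(m-1)$-extendable subsheaf is $m$-extendable.
\item[(c)] Let $C$ be a perfect complex on $Y$ with $C|_U=\FF$. If $C$ has no cohomology in degrees $>0$, and its dual has none in degrees $>m$, then $\FF$ is $m$-extendable.
\end{enumerate}
In (c), $C$ is locally a complex of free modules in degrees $-m,\ldots,0$, and the acyclicity lemma applies.

Locally over $U$, a single coordinate $x$ embeds $X$ in $\Af^1\times Y$, where it has two equations. Then $D^k$ is defined by their divided differences in $x_1,\ldots,x_k$. The stabilisers of $S_k$ on $D^k$ are generated by reflections, and $D^k/S_k$ is smooth. On this quotient we have the rank $k$ bundle $Q_k=\OO_{D^k}^{S_{k-1}}$ and the line bundle $L_k=\det Q_k=\Alt\OO_{D^k}$. The latter is generated locally by the Vandermonde determinant $\delta$.

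\begin{lema}\label{altforms}
Over $U$, $\Alt\Omega^q_{D^k}\simeq L_k\otimes\wedge^q\EE$, for a bundle $\EE$ on $D^k/S_k$ which fits into an exact sequence
$$0\to(Q_k^\ast)^{c+1}\to(Q_k^\ast)^c\oplus\OO^P\to\EE\to0 .$$
\end{lema}
\Proof The differentials of the $f_i$ give a map $Q_k^c\oplus\OO^P\to Q_k^{c+1}$. It is onto because $F$ is stable. An element of the kernel is an invariant vector field along $D^k\subset(\Af^c)^k\times Y$ which is tangent to $D^k$ where the $k$ points are distinct, and hence everywhere. So the kernel is $\theta_{D^k}^{S_k}$. Let $\EE$ be its dual.

Contraction gives a map of bundles $\Alt\Omega^q_{D^k}\to L_k\otimes\wedge^q\EE$. It suffices to check that it is an isomorphism near a general fixed point of a reflection $(t,s)\mapsto(-t,s)$. There $L_k$ has basis $t$, the bundle $\EE$ has basis $dt/t,ds_i$, and the odd forms have basis $t\,ds_I$, $dt\wedge ds_{I'}$.\eop

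The Hilbert scheme of two points in $\Af^c$ is the product of $\Af^c$ with the total space of $\OO(-2)$ over $\PP^{c-1}$. Its canonical bundle is $\OO(2-c)$, and its tautological bundle is $\OO\oplus\OO(1)$. Let $T=\operatorname{Hilb}^2(X/Y)$, which is proper over $Y$ and equals $D^2/S_2$ over $U$. It is the zero scheme of a section of $(\OO\oplus\OO(1))^{c+1}$ on $\operatorname{Hilb}^2(\Af^c)\times Y$. It has the expected dimension $P-2$, since the points of corank $i$ have codimension $i(i+1)$ in $X$. Write $L=\OO(1)|_T$. Then $L$ extends $L_2$, and for a perfect complex $C$ on $T$,
\begin{equation}\label{dualT}
R\Gamma(T,C)^\vee=R\Gamma(T,L^3\otimes C^\vee)[-2].
\end{equation}

Call a complex on $T$ {\bf $r$-regular} if it is built, by extensions and increasing unions, from complexes $\FF[s]$, where $s\ge0$ and $\FF$ is pulled back from a bundle on $\PP^{c-1}$ which is $(r+s)$-regular in the sense of Castelnuovo and Mumford. Regularities add under tensor product (\cite[1.8.9]{lazarsfeld}), and $L$ is $(-1)$-regular.

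\begin{lema}\label{vanish}
If $C$ is 1-regular then $H^i(T,C)=0$ for $i>0$.
\end{lema}
\Proof We may take $C=\FF[s]$. The $a$-th term of the Koszul resolution of $\OO_T$ is a sum of bundles $\OO(-t)$ with $t\le a$. The functions on the ambient space form a sum of bundles $\OO(2b)$ with $b\ge0$. Since $\FF$ is $(s+1)$-regular, $H^{i+s+a}(\PP^{c-1},\FF(2b-t))=0$.\eop

Let $I\subset\OO_T[x]=\OO_{T\times\Af^c}$ be the ideal of the universal subscheme of length 2. This subscheme is a local complete intersection, flat over $T$. Blow up $I$, and write $\OO\langle1\rangle$ for the invertible ideal that it generates. The $f_i$ are sections of $\OO\langle1\rangle$; let $\KK$ be their Koszul complex. Its support is proper over $T$, so the derived direct image $\RR_m$ of $\KK\langle m\rangle$ on $T$ is perfect. The relative canonical bundle of the blow-up is $\OO\langle1-c\rangle$, and therefore
\begin{equation}\label{dualR}
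\RR_m^\vee=\RR_{2-m}[-1].
\end{equation}
The product in $\KK$ gives a symmetric multiplication $\RR_1\otimes\RR_1\to\RR_2$.

\begin{lema}\label{regular}
$\RR_0$ and $\RR_1$ are 1-regular, and $\RR_2$ is 2-regular. The map $H^0(T,L^2\otimes\RR_1\otimes\RR_1)\to H^0(T,L^2\otimes\RR_2)$ is onto.
\end{lema}
\Proof Filter $\OO_T[x]$ by degree. The associated graded ideal $I_0$ of $I$ is generated by the bundle $\Omega^1(1)$ of linear forms vanishing on the direction of the subscheme, together with all quadrics. That of $I^2$ is $I_0^2$. Write $S^a$ for the trivial bundle of forms of degree $a$. The graded pieces are
$$\begin{array}{ll}
I_0:&\Omega^1(1),\ S^2,\ S^3,\ldots\\
I_0^2:&S^2(\Omega^1(1)),\ \ker(S^3\to\OO(3)),\ S^4,\ldots\\
\OO_T[x]/I_0:&\OO,\ \OO(1)\\
\OO_T[x]/I_0^2:&\OO,\ \OO^c,\ \OO(1)^c,\ \OO(3).
\end{array}$$
So $I$ and $(\OO_T[x]/I)^\ast$ are 1-regular, $I^2$ is 2-regular, and $(\OO_T[x]/I^2)^\ast$ is 3-regular.

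The direct image of $\OO\langle t\rangle$ on $T$ is $I^t$, read as $\OO_T[x]$ for $t\le0$. The only higher direct image occurs for $t\le-c$; it lies in degree $c-1$ and equals $(\OO_T[x]/I^{1-c-t})^\ast$. Thus $\RR_m$ is built from copies of $I^{m-s}[s]$, $0\le s\le c+1$, and of the following: nothing more if $m=2$; $(\OO_T[x]/I)^\ast[2]$ if $m=1$; and $(\OO_T[x]/I)^\ast[1]$ and $(\OO_T[x]/I^2)^\ast[2]$ if $m=0$. The first assertion follows.

By \ref{vanish}, the same description shows that $H^0(L^2\otimes I^2)$ maps onto $H^0(L^2\otimes\RR_2)$. It is now enough to show that the kernel of $I\otimes_{\OO_T}I\to I^2$ is 1-regular. In degree 2 its graded piece is $\Omega^2(2)$. In higher degrees the pieces are built from trivial bundles, copies of $\Omega^1(1)$, and the kernel of $\Omega^1(1)\otimes S^2\to S^3$. By the Koszul complex, this last kernel is the cokernel of an injection $\Omega^3(3)\to\Omega^2(2)\otimes S^1$. All the $\Omega^a(a)$ are 1-regular, so we are done.\eop

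\begin{lema}\label{extend}
$L_2^{-1}$, $\OO_{D^2/S_2}$ and $L_2$ are 2-extendable; $Q_3$ and $L_3$ are 3-extendable; $L_4$ is 4-extendable.
\end{lema}
\Proof {\bf Double points.} For $|m|\le1$, both $L^m$ and $L^{3-m}$ are 1-regular. Apply (c) to $R\Gamma(T,L^m)$, using \ref{vanish} and (\ref{dualT}).

{\bf Triple points.} Locally over $U$ we may take $c-1$ of the equations of $X$ to be coordinates on $\Af^c$. On the blow-up they cut out $T\times\Af^1$, where $\OO\langle1\rangle$ is generated by $(x-x_1)(x-x_2)$. Dividing the other two equations by this generator gives their second divided differences. Hence over $U$, $\KK$ resolves the structure sheaf of $X'=D^3/S_2$.

So $R\Gamma(T,\RR_0)$ restricts to $Q_3$. Likewise $R\Gamma(T,L\otimes\RR_1)$ restricts to the sheaf of functions on $D^3$ which are odd in the first two points and divisible by $\delta$. This has $L_3$ as a direct summand. By (\ref{dualT}) and (\ref{dualR}), the duals of the two complexes are $R\Gamma(T,L^3\otimes\RR_2)[-3]$ and $R\Gamma(T,L^2\otimes\RR_1)[-3]$. The four complexes on $T$ which appear here are 1-regular, and (c) applies.

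{\bf Quadruple points.} Let $S^2\RR_1$ be the invariant summand of $\RR_1\otimes\RR_1$, and define $C$ by the triangle
$$C\to S^2\RR_1\to\RR_2\to C[1].$$
By \ref{vanish} and \ref{regular}, $R\Gamma(T,L^2\otimes C)$ has no cohomology in positive degrees. Its dual is built from $R\Gamma(T,L\otimes\RR_0)[-2]$ and a summand of $R\Gamma(T,L\otimes\RR_1\otimes\RR_1)[-4]$. Both complexes on $T$ are 1-regular, so the dual has no cohomology in degrees $>4$.

We identify $C$ over $U$. There $\RR_1$ is the direct image of the line bundle $\OO\langle1\rangle$ on $X'$, and has projective dimension $\le1$ over $T$. It is cyclic off the image of $D^4$, which has codimension 2 in $T$. Thus $S^2\RR_1$ is locally a free complex of length 2, acyclic off a set of codimension 2, and so it is a sheaf. It follows that $C$ is the invariant part of $I_\Delta\otimes(\OO\langle1\rangle\boxtimes\OO\langle1\rangle)$, where $I_\Delta$ is the ideal of the diagonal in $X'\times_TX'$. This ideal is generated locally by $x_3-x_4$. Its annihilator is generated by the next divided differences, and so defines $D^4/S_2$.

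Therefore $L^2\otimes C$ is the sheaf of $S_2\times S_2$-invariant functions on $D^4$ divisible by $\delta$. It is 4-extendable by (c). Averaging over $S_4$ shows that $L_4^2$ is a direct summand of it. By \ref{altforms}, $\det\EE=L_4$, so $L_4^2\simeq\Alt\Omega^{P-4}_{D^4}$. The extension of this sheaf is Cohen--Macaulay of codimension 4. So is its dual $\Ext^4(\,\cdot\,,\OO_Y)$, which extends $L_4$.\eop

\noindent{\bf Proof of \ref{tame}}\quad As $\Omega^j(\log V)$ is reflexive, it is the direct image of its restriction to $U$. By \ref{filtration} and (a), it suffices to show that $\Alt\Omega^q_{D^k}$ is $(k+q)$-extendable for $k+q\le4$. This is clear for $k\le1$, and for $q=0$ it is \ref{extend}.

If $k=3$ and $q=1$, use the trace to write $Q_3=\OO\oplus Q'$, with $Q'$ of rank 2. Then $L_3\otimes Q_3^\ast=L_3\oplus Q'$ is 3-extendable, and we conclude by \ref{altforms} and (b).

If $k=2$, then $Q_2^\ast=\OO\oplus L_2^{-1}$. For $q\le2$, the $q$-th exterior power of the sequence in \ref{altforms} gives a resolution of $\Alt\Omega^q_{D^2}$, of length $q$, by sums of $L_2$, $\OO$ and $L_2^{-1}$. Again (b) applies.\eop

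\section{Proofs of the main theorems}

Throughout, $f:(\CC^n,S)\to(\CC^p,0)$ is unstable and of finite ${\cal A}_e$-codimension.

\begin{teo}\label{images}
If $p=n+1$, and either $f$ has corank $\le1$ or $n\le4$, then $B(f)$ is a free divisor.
\end{teo}
\Proof By \ref{filtration} or \ref{tame}, the hypothesis of \ref{BR} holds, so $\NN$ is Cohen--Macaulay. Branches of corank $\ge2$ are absent in the first case. In the second they occur in codimension at least $7\ge p+2$. Now apply \ref{positive}.\eop

\begin{teo}\label{range}
Let $(n,p)$ be nice dimensions other than $(5,6)$, $(6,7)$, $(7,8)$, $(8,9)$. Then $B(f)$ is a free divisor for every $f$ if and only if $(n,p)$ appears in table (\ref{table}).
\end{teo}
\Proof For $p\ge n+2$ use \ref{immersions}, and for $p=n+1$ use \ref{images} and \ref{fat}.

Let $n-p$ be $0$, $1$, $2$ or at least $3$. By the classification in \cite{mather}, branches outside the list of \ref{list} occur in the target of a stable map in codimension at least $6$, $5$, $6$, $7$ respectively. So \ref{positive} gives freeness for the pairs in the table. The nice dimensions are those with $p\le8$, $7$, $5$, $6$ respectively. The remaining pairs are covered by \ref{icis} when $n-p\le1$, and by the first two rows of \ref{elliptic} when $n-p\ge2$.\eop

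\begin{teo}\label{corank1}
In nice dimensions $(n,p)$, $B(f)$ is a free divisor for every $f$ of corank $\le1$ if and only if $n\ge p-1$ and $(n,p)$ is neither $(8,7)$ nor $(n,6)$ with $n\ge9$.
\end{teo}
\Proof For $n<p$ this is \ref{images} and \ref{immersions}. For $n\ge p$ the fibres are hypersurface singularities. Non-simple ones do not occur when $n=p$. They occur in codimension at least 8 when $n=p+1$, and at least 7 when $n\ge p+2$. Thus \ref{positive} applies in all nice dimensions except $(8,7)$ and $(n,6)$, $n\ge9$. For these, the last two rows of \ref{elliptic} give germs of corank 1 whose bifurcation sets are not free.\eop

\begin{thebibliography}{99}\small
\bibitem{bruce} J.W. Bruce, Vector fields on discriminants and bifurcation varieties, Bull. London Math. Soc. 17 (1985), 257--262.
\bibitem{cdfv} D. Cohen, G. Denham, M. Falk and A. Varchenko, Critical points and resonance of hyperplane arrangements, Canad. J. Math. 63 (2011); arXiv:0907.0896.
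\bibitem{cmw} T. Cooper, D. Mond and R. Wik Atique, Vanishing topology of codimension 1 multi-germs over $\mathbb R$ and $\CC$, Compositio Math. 131 (2002), 121--160.
\bibitem{damonKV} J. Damon, $\cal A$-equivalence and the equivalence of sections of images and discriminants, Lecture Notes in Math. 1462, Springer, 1991, 93--121.
\bibitem{legacy} J. Damon, On the legacy of free divisors: discriminants and Morse-type singularities, Amer. J. Math. 120 (1998), 453--492.
\bibitem{legacy2} J. Damon, On the legacy of free divisors II: free* divisors and complete intersections, Moscow Math. J. 3 (2003), 361--395.
\bibitem{eisenbud} D. Eisenbud, {\em Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem{gm} V. Goryunov and D. Mond, Vanishing cohomology of singularities of mappings, Compositio Math. 89 (1993), 45--80.
\bibitem{kleiman} S. Kleiman, Multiple-point formulas I: iteration, Acta Math. 147 (1981), 13--49.
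\bibitem{lazarsfeld} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{looijenga} E. Looijenga, {\em Isolated singular points on complete intersections}, Cambridge University Press, 1984.
\bibitem{mararmond} W.L. Marar and D. Mond, Multiple point schemes for corank 1 maps, J. London Math. Soc. 39 (1989), 553--567.
\bibitem{mather} J. Mather, Stability of $C^\infty$ mappings VI: the nice dimensions, Lecture Notes in Math. 192, Springer, 1971, 207--253.
\bibitem{mondforms} D. Mond, Differential forms on free and almost free divisors, Proc. London Math. Soc. 81 (2000); arXiv:math/9912099.
\bibitem{book} D. Mond and J.J. Nu\~no-Ballesteros, {\em Singularities of mappings}, Springer, 2020.
\bibitem{extra} R. Oset Sinha, M.A.S. Ruas and R. Wik Atique, The extra-nice dimensions, arXiv:1804.09414.
\bibitem{ps} C. Peskine and L. Szpiro, Dimension projective finie et cohomologie locale, Publ. Math. IH\'ES 42 (1973), 47--119.
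\bibitem{rimanyi} R. Rim\'anyi, Mond's conjecture for corank-one maps from $\CC^3$ to $\CC^4$, arXiv:2610.03331.
\bibitem{saito} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo 27 (1980), 265--291.
\bibitem{straten} D. van Straten, A note on the discriminant of a space curve, Manuscripta Math. 87 (1995), 167--177.
\bibitem{terao} H. Terao, The bifurcation set and logarithmic vector fields, Math. Ann. 263 (1983), 313--321.
\end{thebibliography}
\end{document}
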